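\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\GSW}{\operatorname{GSW}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\D{\mathbb{D}}
\newcommand\U{\mathcal{U}}
\newcommand\ii{\mathrm{i}}
\newcommand\eps{\varepsilon}
\newcommand\Df{\mathbf{D}f}

\begin{document}

\title[Attracting cycles for Gauss--Seidel Weierstrass]{Infinitely many attracting cycles for the Gauss--Seidel Weierstrass root finder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gauss--Seidel variant of the Weierstrass (Durand--Kerner) method is not generally convergent in any degree $d\geq3$. From degree $7$ on, failure is the rule: for an open dense set of polynomials there is an open set of starting vectors that never find the roots, and a generic polynomial has infinitely many attracting cycles.
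\end{abstract}

\maketitle

\section{Introduction}
The Weierstrass method, also named after Durand and Kerner, approximates all roots of a monic polynomial $p$ of degree $d$ by a vector $(z_1,\dots,z_d)$. Its basic step is
\begin{equation}\label{eqn:step}
  z_i\leftarrow z_i-\frac{p(z_i)}{\prod_{l\neq i}(z_i-z_l)}.
\end{equation}
The Jacobi variant performs this step in all coordinates simultaneously. The Gauss--Seidel variant performs it in place for $i=1,\dots,d$, so that each step sees the results of the earlier ones. One such sweep defines a rational map $\GSW_p\colon\C^d\dashrightarrow\C^d$.

The central question about a root finder is whether it is \emph{generally convergent} in the sense of McMullen~\cite{McM}: for an open dense set of polynomials, an open dense set of starting vectors should converge to a vector of roots. An attracting cycle of period at least $2$ rules this out. Reinke, Schleicher and Stoll~\cite{RSS} found such cycles for the Jacobi variant of the Weierstrass method in all degrees $d\ge3$. Recently Grabbel, Srkalovic and Schleicher~\cite{GSS} found them for the Jacobi variant of the Ehrlich--Aberth method in degrees $d\geq7$. Both proofs are computer assisted and give neighborhoods of particular polynomials. For the Gauss--Seidel variant of the Weierstrass method, Reinke~\cite{Rei} constructed curves of diverging orbits and left the existence of attracting cycles open. We settle this in every degree.

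\begin{theorem}\label{thm:all}
For every $d\geq3$ there is a nonempty open set of monic polynomials $p$ of degree $d$ for which $\GSW_p$ has an attracting cycle of period at least $2$. The Gauss--Seidel variant of the Weierstrass method is generally convergent if and only if $d\leq2$.
\end{theorem}

Our main result is that such polynomials are not exceptional.

\begin{theorem}\label{thm:generic}
Let $d\geq7$. For every $n$, the polynomials $p$ for which $\GSW_p$ has an attracting cycle of period at least $n$ form an open dense set among the monic polynomials of degree $d$. In particular, for a residual set of polynomials, $\GSW_p$ has infinitely many attracting cycles.
\end{theorem}

So for $d\ge7$, the polynomials for which almost every starting vector finds the roots form a nowhere dense set. Newton's method, in comparison, never has more than $d-2$ attracting cycles besides the roots (see \cite[Section~2]{RSS}). The bound $7$ comes only from plane geometry. For every $d\geq4$ we prove the conclusion of Theorem~\ref{thm:generic} within an explicit open set $\U_d$, which contains all polynomials with distinct real roots and is dense for $d\ge7$.

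The proof uses no computer. If all coordinates but two sit at roots, the remaining two follow a hyperbolic monomial map. We study nearby orbits when one of the two free coordinates approaches a root that is already occupied, with an error $e$. At distance about $|e|^{1/2}$ the free coordinate \emph{jumps} to a position that we can prescribe, and this lets us close up orbits. At distance about $|e|^{1/3}$ it only \emph{grazes} the root: the orbit hardly changes, but its derivative changes by an amount that we can tune. Each graze is used to make one more eigenvalue of a periodic orbit small.

The last of these steps is a version of the creation of sinks at a homoclinic tangency, as in Newhouse~\cite{New}; see \cite{Gav,Buz} for holomorphic maps. In higher dimensions this needs contraction of areas~\cite{PV}, which is not given here and has to be produced by the earlier steps. The idea that sinks appear when all dominated splittings are destroyed is familiar from smooth dynamics~\cite{BDP}. There one may perturb the map freely, whereas we can only move the roots.

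Section~\ref{sec:map} describes the monomial dynamics and a saddle in it. In Section~\ref{sec:paths} we construct itineraries with jumps and grazes, and in Section~\ref{sec:blocks} we realize them by orbits. The theorems are proved in Section~\ref{sec:cycles}.

\section{The Gauss--Seidel Weierstrass map}\label{sec:map}

\subsection{Coordinates at roots}
Let $p$ have distinct roots $\beta,\gamma,\alpha_1,\dots,\alpha_{d-2}$. The step~\eqref{eqn:step} commutes with affine maps of $\C$, so we normalize $\beta=\ii$, $\gamma=-\ii$ and use $t=(\alpha_1,\dots,\alpha_{d-2})$ as parameter. We call $e_j=z_{j+2}-\alpha_j$ the \emph{error} at $\alpha_j$. With $p_j(z)=p(z)/(z-\alpha_j)$, its update is
\begin{equation}\label{eqn:error}
  e_j\leftarrow e_j\Bigl(1-\frac{p_j(z_{j+2})}{\prod_{l\neq j+2}(z_{j+2}-z_l)}\Bigr).
\end{equation}
As in \cite{RSS,Rei}, the subspace $V_r=\{e_j=0\text{ for all }j>r\}$ is therefore invariant, and the roots $\alpha_j$ with $j>r$ cancel from the dynamics on it. For $j>r$, the product of the factors in~\eqref{eqn:error} along an orbit segment in $V_r$ is a \emph{normal multiplier} of the segment. The derivative is block triangular, so the eigenvalues of a cycle in $V_r$ are its eigenvalues within $V_r$ together with its normal multipliers.

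\subsection{Special case of two free coordinates}
We list the successive values of the first two coordinates as a single sequence $(x_n)$, with even $n$ for $z_1$ and odd $n$ for $z_2$. Note that the errors are updated exactly once between the computations of $x_n$ and $x_{n+2}$. Put
\[
  X_n=\frac{x_n-\beta}{x_n-\gamma},\qquad A_j=\frac{\alpha_j-\beta}{\alpha_j-\gamma}.
\]
The value $X_n=1$ corresponds to $x_n=\infty$. On $V_0$, a direct computation gives
\begin{equation}\label{eqn:monomial}
  X_{n+2}=X_n/X_{n+1}.
\end{equation}
If $n$ is even and $(x_n,x_{n+1})$ has just been computed, the factor in~\eqref{eqn:error} on $V_0$ is
\begin{equation}\label{eqn:factor}
  1-\frac{(\alpha_j-\beta)(\alpha_j-\gamma)}{(\alpha_j-x_n)(\alpha_j-x_{n+1})}
  =\frac{(A_j-1)(A_j-X_nX_{n+1})}{(A_j-X_n)(A_j-X_{n+1})}.
\end{equation}

Let $\varphi=(1+\sqrt5)/2$, and let $\Fib_n$ be the Fibonacci numbers. The logarithmic form $h_{n+2}=h_n-h_{n+1}$ of~\eqref{eqn:monomial} has the stable solution $\varphi^{-n}$ and the unstable solution $(-\varphi)^n$.

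\begin{lemma}\label{lem:quadratic}
The method is generally convergent for $d\leq2$.
\end{lemma}
\begin{proof}
The case $d=1$ is trivial. For $d=2$ and almost every starting vector, no $X_n$ equals $1$ and $\log|X_n|$ has a nonzero unstable component. Then $X_n$ tends alternately to $0$ and $\infty$, so the orbit converges to $(\beta,\gamma)$ or $(\gamma,\beta)$. These fixed points are attracting, so their basins are open.
\end{proof}

\subsection{Choice of the roots}
For $d\geq4$, let $\U_d$ be the open set of polynomials with distinct roots that can be labeled so that
\begin{gather}
  \max(|\alpha_j-\beta|,|\alpha_j-\gamma|)>|\beta-\gamma|\quad\text{for all }j,\label{eqn:lune}\\
  |\alpha_1-\beta|<|\alpha_1-\gamma|\quad\text{and}\quad|\alpha_2-\gamma|<|\alpha_2-\beta|.\label{eqn:sides}
\end{gather}
The second condition says $|A_1|<1<|A_2|$. For collinear roots, any four consecutive roots can serve as $\alpha_1,\beta,\gamma,\alpha_2$.

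\begin{lemma}\label{lem:tree}
The set $\U_d$ is dense for $d\geq7$.
\end{lemma}
\begin{proof}
Assume that all distances between roots are different, and take a spanning tree of minimal length on the roots. The longest side of a triangle of roots is never an edge of this tree. Hence every edge $\beta\gamma$ satisfies~\eqref{eqn:lune}, and every chain of three edges $\alpha_1\beta$, $\beta\gamma$, $\gamma\alpha_2$ satisfies~\eqref{eqn:sides}. For the same reason, adjacent edges enclose an angle larger than $\pi/3$, so each vertex has at most five neighbors. A tree without a chain of three edges is a star, and so has at most six vertices.
\end{proof}

From now on $\Omega$ is a small open set of parameters, which we shrink finitely many times. We treat two cases together.
\begin{itemize}
\item If $d\geq4$, we put $r=2$ and start with an arbitrary nonempty open set $\Omega$ on which \eqref{eqn:lune} and~\eqref{eqn:sides} hold. We may assume $|A_j|\neq1$ for all $j$.
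\item If $d=3$, we put $r=1$, and $\Omega$ is a disk centered on the real axis, chosen in the next lemma. All open sets of parameters will be such disks. For real $\alpha_1$ the polynomial is real and $|A_1|=1$.
\end{itemize}
We work in the space $V_r$, of dimension $\nu=r+2$.

\subsection{A saddle}
\begin{lemma}\label{lem:saddle}
For suitable $\Omega$ as above, there is a periodic solution $(O_n)$ of~\eqref{eqn:monomial}, consisting of roots of unity different from $1$ and from all $A_j$, whose normal multipliers satisfy $0<|\mu_j|<1$ for $1\leq j\leq d-2$. If $d=3$, we can arrange $\mu_1<0$ for real parameters.
\end{lemma}
\begin{proof}
By Hensel's lemma there is an $11$-adic integer $a\equiv3\pmod{11}$ with $a^2=1-a$. For each $h\geq1$, the sequence $O_n=\exp(2\pi\ii\,a^n/11^h)$ is a periodic solution of~\eqref{eqn:monomial} that avoids $1$.

Let $d\geq4$. As $a$ is not a root of unity, the powers of $a^2$ are dense in an open subgroup of $\Z_{11}^\times$. For integers $(m,m')\neq(0,0)$ we have $m+m'a\neq0$, so the mean of $O_n^mO_{n+1}^{m'}$ over even $n$ vanishes for large $h$. Thus these cycles equidistribute in the torus $|X_n|=|X_{n+1}|=1$ as $h\to\infty$. The logarithm of the modulus of~\eqref{eqn:factor} is continuous on the torus. By Jensen's formula its mean is
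\[
  \log\frac{|A_j-1|}{\max(1,|A_j|)}=\log\frac{|\beta-\gamma|}{\max(|\alpha_j-\beta|,|\alpha_j-\gamma|)}<0.
\]
So a large $h$ works near any given parameter of $\Omega$.

Let $d=3$ and take $h=1$, which gives a cycle of period $5$. Let $o_n$ be the real number corresponding to $O_n$. Since $O_nO_{n+1}=O_{n-1}$, the product of the factors~\eqref{eqn:factor} simplifies to
\[
  \mu_1=\prod_{n=0}^4\frac{A_1-1}{A_1-O_{2n}}=\prod_{n=0}^4\frac{o_{2n}-\gamma}{o_{2n}-\alpha_1}.
\]
This is real for real $\alpha_1$ and asymptotic to a nonzero multiple of $\alpha_1^{-5}$. So $-1<\mu_1<0$ near one end of the real axis.
\end{proof}

We may assume that the $|\mu_j|$ are bounded away from $0$ and $1$ on $\Omega$. Let $O\in V_0$ be the point given by $(O_0,O_1)$, and let $F$ be its first return map in $V_r$. It is a hyperbolic saddle with one unstable direction. On $V_0$ near $O$, let $u$ and $s$ be the coefficients of $(-\varphi)^n$ and $\varphi^{-n}$ in $\ii^{-1}\log(X_n/O_n)$.

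\begin{lemma}[Passage near the saddle]\label{lem:passage}
After extending $u,s$ and multiplying each $e_j$ by a nonvanishing function, we obtain coordinates $(u,e,s)$ on $V_r$ near $O$, holomorphic in $t$, and constants $\delta\in(0,1/2)$, $\rho\in(0,1)$ with the following property. For every $N$ and all $(u',e,s)$ in the polydisk of radius $2\delta$, there is an orbit segment $F^N(u,e,s)=(u',e',s')$ near $O$. It depends holomorphically on $(u',e,s,t)$, and
\[
  u=O(\rho^N),\qquad s'=O(\rho^N),\qquad e_j'=\mu_j^Ne_j\bigl(1+O(\rho^N)\bigr).
\]
Its normal multipliers for $j>r$ are $O(\rho^N)$.
\end{lemma}
\begin{proof}
The local unstable manifold is $\{e=0,\ s=0\}$. We extend $u$ so that the local stable manifold is $\{u=0\}$. By~\eqref{eqn:error} we have $e_j\circ F=M_je_j$ with $M_j(O)=\mu_j$. Multiply $e_j$ by
\[
  \prod_{i\geq0}\frac{M_j(F^i(0,e,s))}{\mu_j}\ \prod_{i\geq1}\frac{\mu_j}{M_j(F^{-i}(u,0,0))}.
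\]
For the new coordinate, $M_j=\mu_j$ on both invariant manifolds, and hence $M_j-\mu_j=O(|u|\,\|(e,s)\|)$.

Prescribing the stable coordinates at the start and the unstable coordinate at the end is Shilnikov's boundary value problem, see \cite[Chapters~2 and~3]{SSTC}. It is solved by the contraction principle. This gives holomorphic dependence, and the bounds $|u|=O(\rho^{N-i})$ and $\|(e,s)\|=O(\rho^i)$ at the $i$-th point. So $M_j=\mu_j+O(\rho^N)$ at every point of the segment. The claims follow after increasing $\rho$, the last one because $|\mu_j|<1$ for $j>r$.
\end{proof}

Below, $N$ is always even, and $N\log\mu_j$ means $\frac N2\log\mu_j^2$ for a fixed branch. If $d=3$, this number and the coordinates are taken to be real for real parameters.

\section{Paths}\label{sec:paths}

\subsection{Jumps and grazes}
The map $\GSW_p$ is indeterminate where $x_n=\alpha_j$ and $e_j=0$. A path is a solution of~\eqref{eqn:monomial} that may restart at such points.

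Formally, a \emph{path} is a sequence $(X_n)_{n\in\Z}$ in $\C^*$ with finitely many marked indices, at mutual distance at least $3$, that has the following properties.
\begin{enumerate}
\item It is asymptotic to $(O_n)$ as $n\to-\infty$, and to an even shift of $(O_n)$ as $n\to+\infty$.
\item At a marked index, $X_n=A_j$ for some $j\leq r$. The index is called a \emph{jump} at $\alpha_j$, except that the last marked index may be declared a \emph{graze} at $\alpha_j$ if it is even. There is at least one jump at each of $\alpha_1,\dots,\alpha_r$.
\item Equation~\eqref{eqn:monomial} holds whenever $n$ is not a jump.
\item No \emph{test value} lies in $\{1,A_1,\dots,A_{d-2}\}$. The test values are the $X_n$ for unmarked $n$, and the products $X_{n+1}X_{n+2}$ for jumps $n$.
\end{enumerate}
Condition~(4) implies that all $x_n$ are finite, that $x_n\neq x_{n+1}$, and that~\eqref{eqn:monomial} fails at each jump. For even $n$ the product $X_nX_{n+1}$ is always a test value. So the factor~\eqref{eqn:factor} is finite and nonzero unless $n$ or $n+1$ is marked at $\alpha_j$. By~(1), condition~(4) is open in the families below.

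\subsection{Construction of paths}
Fix $j\leq r$. Write $A=A_j$, and let $w$ be a branch of $\log(A/O_0)$. If $r=2$, put $j'=3-j$ and $A'=A_{j'}$. We begin with
\[
  X_n=O_n\exp\bigl((-\varphi)^nw\bigr)\qquad(n\leq1)
\]
and declare $0$ a jump. If $n$ is a jump and $Y=X_{n+1}$, we can reach another jump in two ways:
\begin{enumerate}
\item[(i)] Put $X_{n+2}=\pm\sqrt{AY}$. Then $X_{n+4}=A$, and $X_{n+5}$ is either of the square roots of $Y/A^3$, according to the sign.
\item[(ii)] Put $X_{n+2}=Y/A'$. Then $X_{n+3}=A'$ and $X_{n+4}=Y/A'^2$.
\end{enumerate}
Apply (i) $J-1$ times, and then (ii) $J'$ times, where $J'$ is even, and $J'=0$ if $r=1$. The last jump has an even index $n_*$. We call $(X_n)_{n\leq n_*+1}$ the \emph{head}. It has $J$ jumps at $\alpha_j$ and $J'$ jumps at $\alpha_{j'}$, and it depends holomorphically on $t$.

Every test value of the head is the product of a root of unity, an integer power of $A'$, and a factor $e^{\sigma w}$. We call $\sigma$ its \emph{slope}. With
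\[
  \sigma_m=-3+(3-\varphi)2^{1-m}\in(-3,-\varphi],
\]
all slopes belong to the set $\Sigma$ consisting of the numbers
\begin{equation}\label{eqn:slopes}
  (-\varphi)^n\ \ (n<0),\qquad \sigma_m,\quad\frac{\sigma_m\pm1}2,\quad\frac{3\sigma_m+1}2,\quad2\sigma_m\ \ (m\geq1).
\end{equation}
This is a bounded subset of $\Q(\sqrt5)\setminus\{0,1\}$ with countable closure. The head ends with
\[
  Y_*=X_{n_*+1}=\omega\,e^{\sigma_Jw}A'^{-2J'},
\]
where $\omega$ is a root of unity. By choosing the signs in~(i), we can multiply $\omega$ by any $2^{J-1}$-th root of unity.

\begin{lemma}[Base path]\label{lem:base}
After shrinking $\Omega$, there is a path without graze, holomorphic in $t\in\Omega$, that has exactly $i$ jumps at $\alpha_i$ for $1\le i\leq r$.
\end{lemma}
\begin{proof}
Take the head with $j=J=1$ and $J'=2(r-1)$, and continue it by
\[
  X_n=O_n\exp\bigl(\varphi^{n_*+1-n}\log(Y_*/O_{n_*+1})\bigr)\qquad(n>n_*).
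\]
In the logarithms of the new test values, the coefficient of $w$ is a negative element of $\Q(\sqrt5)$. If $d\geq4$, comparing moduli shows that~(4) holds when the numbers $\log|A_i|$ are linearly independent over $\Q(\sqrt5)$. If $d=3$, comparing arguments shows that it holds when $w/2\pi\ii$ is real and not in $\Q(\sqrt5)$. We restrict to a neighborhood of such a parameter.
\end{proof}

\subsection{Density of grazes}
Let $b\geq3$ be odd and put $g=n_*+1+b$. The \emph{tail}
\begin{equation}\label{eqn:tail}
  X_n=O_{n-g}\exp(\varphi^{g-n}w)\qquad(n>n_*)
\end{equation}
solves~\eqref{eqn:monomial} and has $X_g=A$. Its test values have the slopes $\varphi^i$ with $i\leq b+1$, $i\neq0$. It fits the head where a branch of
\begin{equation}\label{eqn:match}
  \Delta(t)=\log\frac{Y_*}{O_{-b}\exp(\varphi^bw)}=\log\frac{\omega}{O_{-b}}-(\varphi^b-\sigma_J)w-2J'\log A'
\end{equation}
vanishes. Note that $\partial\Delta/\partial w\neq0$.

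\begin{lemma}[Grazing paths]\label{lem:graze}
Let $\Omega'\subset\Omega$ be a nonempty open set of parameters, and let $j\leq r$. There are $b$ and $J'$ with the following property. For all sufficiently large $J$ there are signs in~\textup{(i)} and a parameter $t_0\in\Omega'$, real if $d=3$, such that $\Delta(t_0)=0$ and the head and the tail form a path with a graze at $\alpha_j$.
\end{lemma}
\begin{proof}
Let $d\geq4$. By~\eqref{eqn:sides}, $\ell=\log|A|$ and $\ell'=\log|A'|$ have opposite signs. The set
\[
  \{(\sigma-c)/m:\ \sigma\in\Sigma,\ c\in\{0,1\},\ m\in\Z\setminus\{0\}\}
\]
has countable closure, so we can shrink $\Omega'$ until $\ell'/\ell$ avoids it. Comparing moduli, no test value of any head or tail then equals $1$, $A$ or $A'$. Fix a parameter in $\Omega'$. For large odd $b$, choose an even $J'>0$ with $|(\varphi^b+3)\ell+2J'\ell'|\leq2|\ell'|$. A suitable branch of~\eqref{eqn:match} is bounded at this parameter, independently of $b$ and $J$. It can therefore be made zero by changing $\log A'$ by $O(1/J')$. For large $b$ this stays within $\Omega'$, for every $J$. Finally we move the $A_i$ with $i>2$ slightly, so that they avoid the countably many test values.

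Let $d=3$ and take $b=3$. For real parameters, $w=2\pi\ii\psi$ with real $\psi\neq0$. The test values of the tail and the $X_n$ with $n<0$ do not depend on $J$. They satisfy~(4) if $\psi\notin\Q(\sqrt5)$, and hence on an interval of real parameters in $\Omega'$. For suitable signs, $\Delta$ vanishes whenever $(\varphi^3-\sigma_J)\psi$ lies in a certain coset of $2^{1-J}\Z$ in $\Q$. For large $J$ this happens in our interval.

Suppose that one of the remaining test values, of slope $\sigma$, equals $1$ or $A$. Then $(\sigma-c)\psi\in\Q$ for some $c\in\{0,1\}$. By~\eqref{eqn:slopes}, where $2\sigma_m$ does not occur since $J'=0$, the number $\sigma-c$ is a nonzero rational multiple of $\varphi+q$ for some $q\in\frac13\Z$. As $\psi\ne0$, the same holds for
\[
  \varphi^3-\sigma_J=(2+2^{1-J})\,\varphi+4-3\cdot2^{1-J}.
\]
But $(4-3\cdot2^{1-J})/(2+2^{1-J})$ lies strictly between $5/3$ and $2$ for $J\geq4$, a contradiction.
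\end{proof}

\section{Orbits along paths}\label{sec:blocks}

\subsection{Blocks}
In the chart of Lemma~\ref{lem:passage} we write $e_j=\exp L_j$ and use the coordinates $(u,v)$ with $v=(L_1,\dots,L_r,s)$, in this order. Let
\[
  \D_\delta=\{|u|<\delta\},\qquad S=\{v:\ \re L_j<\log\delta\text{ for all }j,\ |s|<\delta\}.
\]
We describe orbits by boundary data, as in that lemma. For $S',S''\subset S$, a \emph{block} from $S'$ to $S''$ is a holomorphic map
\[
  \D_\delta\times S'\to\D_{\delta/2}\times S'',\qquad(u',v)\mapsto(u,v'),
\]
which depends holomorphically on $t$ in some open set and \emph{describes orbits}. By this we mean that a fixed iterate $f$ of $\GSW_p$ is defined at $(u,v)$ and sends it to $(u',v')$, with normal multipliers of modulus less than $1$ for $j>r$. We write $\Df$ for the $\nu\times\nu$ derivative of $f$ in these coordinates.

A holomorphic map from a polydisk to a compact subset of itself strictly contracts the Kobayashi metric. So it has a unique fixed point, which is nondegenerate and depends holomorphically on parameters. It follows that a block to $S''$ can be concatenated with a block from $S''$: the intermediate $u$-coordinate is the fixed point of a map $\D_\delta\to\D_{\delta/2}$. It also follows that a block from a polydisk to a compact subset of it determines a periodic point of $\GSW_p$.

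Give $\Lambda^k\C^\nu$ its standard basis, starting with the wedge of the first $k$ coordinate vectors. Let $\mathcal C_k$ be the cone of nonzero vectors whose first coefficient has maximal modulus. A block is \emph{$k$-dominated} if $\Lambda^l\Df$ maps $\mathcal C_l$ into itself for all $l\leq k$, along all of its orbits. This property is preserved by concatenation.

\begin{lemma}\label{lem:linear}
\textup{(a)} If a matrix $P$ maps $\mathcal C_k$ into itself, then $P_{11}\neq0$, and all entries of $P$ have modulus at most $3|P_{11}|$.

\textup{(b)} Suppose that the derivative of a block is $(du',dv)\mapsto(0,\diag(\kappa_1,\dots,\kappa_r,0)\,dv)$ up to $o(1)$, with bounded $\kappa_j$. Then $a=\partial u/\partial u'$ is nonzero, and for $k\leq r+1$ the matrix $a\,\Lambda^k\Df$ is diagonal up to $o(1)$. Its diagonal consists of the products of $k-1$ of the $\kappa_j$ with distinct indices, starting with $\kappa_1\cdots\kappa_{k-1}$, and of zeros.
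\end{lemma}
\begin{proof}
(a) Let $\mathbf b_i$ be the basis vectors. For $i\ne1$ and $|c|\leq1$, the vector $\mathbf b_1+c\mathbf b_i$ lies in the cone, so $P_{11}+cP_{1i}\neq0$. Hence $|P_{1i}|<|P_{11}|$. Now use that $P\mathbf b_1$ and $P(\mathbf b_1+\mathbf b_i)$ lie in the cone.

(b) Write $du=a\,du'+a_1\,dv$ and $dv'=a_2\,du'+a_3\,dv$. Since $u'$ is the first component of $f(u,v)$, we have $a\neq0$, and
\[
  \Df=\begin{pmatrix}1&0\\a_2&I\end{pmatrix}\begin{pmatrix}1/a&0\\0&a_3\end{pmatrix}\begin{pmatrix}1&-a_1\\0&I\end{pmatrix}.
\]
The outer factors tend to the identity. For the middle factor, $a\Lambda^k$ equals $\Lambda^{k-1}a_3\oplus a\Lambda^ka_3$, and $a\to0$.
\end{proof}

In~(b), the cone $\mathcal C_k$ is eventually preserved if the first diagonal entry exceeds the others in modulus by a fixed margin.

\subsection{Orbits with jumps}
\begin{proposition}\label{prop:jump}
For large $N$ there is a block $B_N$ from $S$ to $S$ over $\Omega$ such that, uniformly as $N\to\infty$ and together with first derivatives in $(u',v)$,
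\[
  u=o(1),\qquad s'=o(1),\qquad L_j'=2^{-j}L_j+c_{j,N}(t)+o(1).
\]
Here $\re c_{j,N}\to-\infty$.
\end{proposition}
\begin{proof}
We use the base path, but argue for any path without graze, with $m_j$ jumps at $\alpha_j$. Take a finite piece of the path that starts at a point $(u_*,0,0)$, ends at a point $(0,0,s_*)$ with $|u_*|,|s_*|<\delta$, and contains all jumps in its interior. Our orbit consists of $N$ iterates of $F$ near $O$, a \emph{transit} close to this piece, and another $N$ iterates near $O$. Put
\[
  \Xi_{j,i}=\exp\bigl(2^{-i}(L_j+N\log\mu_j)\bigr)\quad(0\leq i\leq m_j),\qquad
  \eta=\max\Bigl(\rho^N,\max_{j\le r}|\mu_j|^{N/2^{m_j}}\Bigr).
\]
Then $|\Xi_{j,i}|\leq\eta$.

We introduce unknowns $\zeta_0,\dots,\zeta_m$, where $m=\sum m_j$. The first is the $u$-coordinate at the start of the transit. By Lemma~\ref{lem:passage} it determines the first passage, after which $s=O(\eta)$ and $e_j=\Xi_{j,0}(1+O(\eta))$. From there we iterate, with one modification. If the $h$-th jump has index $n$ and is the $i$-th jump at $\alpha_j$, we overwrite $x_n$ by $\alpha_j+\Xi_{j,i}\zeta_h$ as soon as it has been computed.

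We claim that, for $(\zeta_0,\dots,\zeta_m)$ in a fixed neighborhood of a suitable point, the error after $i$ jumps at $\alpha_j$ has the form $\Xi_{j,i}E_j$, and that the $x_n$ and $E_j$ are within $O(\eta)$ of holomorphic limits. These limits do not depend on $(u',v)$, and those of the $E_j$ do not vanish. Away from the jumps this is inherited from step to step: in the limit the $X_n$ follow~\eqref{eqn:monomial}, and $E_j$ is multiplied by the finite nonzero factor~\eqref{eqn:factor}. The same applies to $E_j$ at a jump at the other root.

Consider a jump $n$ at $\alpha_j$. Let $\xi=x_n-\alpha_j$, and let $e,e^+$ be the error at $\alpha_j$ before and after its update between $x_n$ and $x_{n+2}$. Then
\begin{equation}\label{eqn:local}
  e^+=e\Bigl(1+\frac c{\xi-e}\Bigr),\qquad x_{n+2}=x_n-\frac{c'\xi}{\xi-e^+},
\end{equation}
where $c$ and $c'$ collect the other factors of~\eqref{eqn:step}, and are holomorphic and nonzero near the path. With $\Xi=\Xi_{j,i}$ we have $e=\Xi^2E_j$ and $\xi=\Xi\zeta_h$, so
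\begin{equation}\label{eqn:jump}
  e^+=\Xi\Bigl(\frac{cE_j}{\zeta_h}+O(\eta)\Bigr),\qquad x_{n+2}=\alpha_j-\frac{c'}{1-cE_j/\zeta_h^2}+O(\eta).
\end{equation}
The limit of $x_{n+2}$ is a M\"obius function of $\zeta_h^2$. At $0$ it equals $\alpha_j$, and at $\infty$ it equals the value given by~\eqref{eqn:monomial}. By~(4), the value prescribed by the path is finite and is neither of these. So it is attained at some $\zeta_h\in\C^*$, unique up to sign, with $\partial x_{n+2}/\partial\zeta_h\neq0$. This proves the claim, and shows that no denominator vanishes.

We obtain a true orbit if $m+1$ equations hold. At each jump, the computed value of $x_n$ must agree with the value that overwrites it. At the end of the transit, the $u$-coordinate must have the value $O(\rho^N)$ that Lemma~\ref{lem:passage} requires for the second passage. The path solves the limit of this system. In the limit, the $h$-th equation involves only $\zeta_0,\dots,\zeta_{h-1}$, and its derivative in $\zeta_{h-1}$ is nonzero. Indeed, varying $\zeta_0$ changes $\log X_n$ by a multiple of $(-\varphi)^n$. Varying the unknown of a jump $n$ changes $\log X_{n+1+i}$ by a multiple of $(-1)^i\Fib_i$, which is nonzero for $i\geq1$ and has a nonzero unstable component.

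By the implicit function theorem, the actual system has a nondegenerate solution within $O(\eta)$ of the limit solution, holomorphic in $(u',v,t)$. The stated asymptotics follow, with $c_{j,N}=(1+2^{-m_j})N\log\mu_j+O(1)$. They hold with $2\delta$ in place of $\delta$, so Cauchy's estimates give the derivatives. The normal multipliers are bounded during the transit and tend to zero during the passages.
\end{proof}

We fix $B=B_{N_0}$ with $N_0$ large. By Lemma~\ref{lem:linear}, $B$ and all $B_N$ with large $N$ are $(\nu-1)$-dominated. Let $L_j^*$ be the fixed point of $L\mapsto2^{-j}L+c_{j,N_0}$ for one parameter, real if $d=3$. After shrinking $\Omega$ around this parameter, $B$ satisfies $|s'|<\delta/2$ and
\[
  |L_j'-L_j^*|\leq\tfrac12|L_j-L_j^*|+1.
\]
Put $S_0=\{|L_j-L_j^*|<10\text{ for all }j,\ |s|<\delta\}\subset S$. Then $B$ maps $S_0$ to a compact subset of $S_0$, and a high power of $B$ does the same for any bounded subset of $S$.

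\subsection{Orbits with a graze}
Take $t_0$ and a path as in Lemma~\ref{lem:graze}. Let $J$ be so large that $|\mu_j|^{2^{-J}}$ exceeds $\rho$, and also $|\mu_{j'}|^{2^{-J'}}$ if $r=2$. Put
\[
  \theta_0=\Fib_b/\varphi^{b+1}\in(1/4,1/3).
\]

\begin{proposition}\label{prop:graze}
There are nonzero numbers $\eps=\eps_N\to0$ with the following property. Let $t-t_0=O(\eps)$, let $\zeta$ range over a closed disk in $\C^*$, and put
\[
  \tau=\frac{\Delta(t)}{\varphi^b\eps},\qquad\theta=\frac{\exp\bigl(2^{-J}(L_j-L_j^*)\bigr)}{\zeta^3}.
\]
For large $N$ there are a map $T_N\colon(u',v)\mapsto(u,v')$ on $\D_\delta\times S_0$ and a function $H_N$, both holomorphic in $(u',v,\zeta,t)$, such that $T_N$ describes an orbit wherever $H_N=0$. Uniformly, and together with first derivatives in $(u',v,\zeta)$, we have $u=o(1)$, $s'=o(1)$ and
\begin{align*}
  H_N&=\zeta(1+\theta)-\tau+o(1),\\
  L_j'&=2^{-J}L_j-\log\zeta+\tilde c_{j,N}+o(1),\\
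  L_{j'}'&=2^{-J'}L_{j'}+\tilde c_{j',N}+o(1)\qquad(\text{if }r=2),
\end{align*}
with constants whose real parts tend to $-\infty$. Moreover, there is a holomorphic function of the form $1-\theta/\theta_0+o(1)$ whose vanishing on such an orbit implies $\det\Df=0$.
\end{proposition}
\begin{proof}
We follow the previous proof. Our $\eps$ will satisfy $|\eps|^3\asymp|\mu_j(t_0)|^{N/2^J}$. Hence $\eta=O(\eps^3)$, and $N\log\mu_i(t)=N\log\mu_i(t_0)+o(1)$ for $i\le r$.

For $n>n_*$, let $h_n$ be the logarithm of the quotient of $X_n$ by the tail~\eqref{eqn:tail} for the parameter $t$. We replace the last of the $m+1$ equations by $h_g=\eps\zeta$. The limit system is still triangular and nondegenerate, because $\Fib_b\neq0$. Its solution gives an orbit up to the index $g+1$, along which $h_{g-b}=\Delta(t)+O(\eta)$ and the $h_n$ obey the linear recurrence up to $O(\eta)$. The error at $\alpha_j$ just before the graze is
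\[
  e=(E+o(1))\exp\bigl(2^{-J}(L_j+N\log\mu_j(t_0))\bigr)
\]
for a constant $E\neq0$.

Now apply~\eqref{eqn:local} with $n=g$, where $\xi$ is of order $\eps$ and $e$ is of order $\eps^3$. We get $e^+=(ce/\xi)(1+O(\eps))$ and $x_{g+2}=x_g-c'-c'e^+/\xi+O(\eps^2)$. Therefore
\begin{equation}\label{eqn:kick}
  h_{g+2}=h_g-h_{g+1}+Ce/h_g^2+O(\eps^2)
\end{equation}
for a constant $C\neq0$. We define $\eps$ by
\[
  \eps^3=\theta_0CE\exp\bigl(2^{-J}(L_j^*+N\log\mu_j(t_0))\bigr),
\]
so that $\theta_0Ce/h_g^2=\eps\,(\zeta\theta+o(1))$.

After the graze all errors are $O(\eps^2)$. So the $u$-coordinate at the end of the transit is a nonzero constant times $h_{g+2}-\varphi^{-1}h_{g+1}$, up to $O(\eps^2)$. Every exact solution of the linear recurrence satisfies
\[
  \theta_0\,(h_{g+2}-\varphi^{-1}h_{g+1})=h_g-\varphi^{-b}h_{g-b},
\]
as one checks on $\varphi^{-n}$ and $(-\varphi)^n$. For our sequence, \eqref{eqn:kick} thus gives
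\[
  \theta_0\,(h_{g+2}-\varphi^{-1}h_{g+1})=\eps\bigl(\zeta-\tau+\zeta\theta+o(1)\bigr).
\]
Define $v'$ by applying Lemma~\ref{lem:passage} to $u'$ and to the coordinates $(e,s)$ at the end of the transit. Let $H_N$ be the difference between the $u$-coordinate at the end of the transit and the value $O(\rho^N)$ required by that lemma, divided by the appropriate constant multiple of $\eps$. This gives the formula for $H_N$. The formula for $L_j'$ follows from that for $e^+$, and the other estimates are as before.

Finally, each step~\eqref{eqn:step} changes a single coordinate, so $\det\Df$ contains $\partial x_{g+2}/\partial x_g$ as a factor. This derivative is taken with $e^+$ fixed, so the extra term in~\eqref{eqn:kick} is to leading order proportional to $1/\xi$. Differentiating~\eqref{eqn:local} accordingly gives $\partial h_{g+2}/\partial h_g=1-Ce/h_g^3+o(1)=1-\theta/\theta_0+o(1)$.
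\end{proof}

\subsection{Real blocks in degree three}
For $d=3$, Lemma~\ref{lem:graze} provides grazes only at real parameters. We therefore have to keep the construction real.

\begin{lemma}\label{lem:real}
If $d=3$, we can choose $B_N$, $T_N$, $H_N$ and $\tau$ so that they commute with complex conjugation.
\end{lemma}
\begin{proof}
For real parameters, the map $\GSW_p$, the chart and all $x_n$ on our paths are real. Let $L_1$ be real. In~\eqref{eqn:jump}, the limit value of $\zeta_h$ is real if $E_1$ has the right sign. We control this sign by the sign of the unknown at the preceding jump. At the first jump we can change it by starting the transit one iterate of $F$ earlier, since $\mu_1<0$. In the same way we make the error positive at the end of the transit, so that $L_1'$ can be taken real. In particular $L_1^*$ is real. At the graze, $h_n$, $\Delta$ and $C$ are purely imaginary, and we take $\eps$ purely imaginary. All remaining objects are unique solutions of equations that are invariant under conjugation.
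\end{proof}

\section{Attracting cycles}\label{sec:cycles}

\subsection{Return blocks}
A \emph{return block} is a block from $S_0$ to a compact subset of $S_0$, over a nonempty open set of parameters in $\Omega$. If $d=3$, we also require that it commutes with conjugation. Let $\lambda_1,\dots,\lambda_\nu$ be the eigenvalues of $\Df$ at its periodic point, in order of decreasing modulus. The block has \emph{type} $(k,R)$, where $1\le k<\nu$ and $R>0$, if it is $k$-dominated and there is a constant $\Gamma>1$ with
\[
  |\lambda_1|<\Gamma\qquad\text{and}\qquad|\lambda_{k+1}|<\Gamma^{-R}
\]
for all its parameters.

\begin{lemma}\label{lem:power}
Let $G$ have type $(k,R)$. For parameters and boundary data in compact sets, the $K$-fold concatenation $G^K$ satisfies $\|\Df\|=O(\Gamma^K)$, and $\|\Lambda^l\Df\|=O(\Gamma^{K(k-R)})$ for $l>k$.
\end{lemma}
\begin{proof}
Let $d_i$ be the Kobayashi distance in $\D_\delta\times S_0$ from the boundary data of the $i$-th copy of $G$ to the fixed point. On a polydisk, this distance is the maximum of the distances in the factors. Since $G$ is a strict contraction, $d_i\leq q\max(d_{i-1},d_{i+1})$ for some $q<1$, and so $d_i=O(q^{\min(i,K-i)})$. Hence all but boundedly many of the $K$ derivatives are as close as we like to the derivative at the periodic point. That matrix has spectral radius less than $\Gamma$, and its $l$-th exterior power has spectral radius less than $\Gamma^{k-R}$. The claim follows by using adapted norms, locally in $t$.
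\end{proof}

\begin{lemma}\label{lem:traces}
If a $\nu\times\nu$ matrix $P$ satisfies $|\tr\Lambda^lP|\leq\eta\leq1$ for all $l\geq k$, then its $k$-th largest eigenvalue has modulus at most $C_\nu\eta^{1/\nu}$.
\end{lemma}
\begin{proof}
Put $q=2^{-\nu-1}$ and $\lambda_{\nu+1}=0$. Let $l\geq k$ be minimal with $|\lambda_{l+1}|\leq q|\lambda_l|$. In the elementary symmetric function $\tr\Lambda^lP$, each term other than $\lambda_1\cdots\lambda_l$ is at most $q$ times as large as this one. Hence $2\eta\geq|\lambda_1\cdots\lambda_l|\geq(q^\nu|\lambda_k|)^l$.
\end{proof}

All further blocks arise from one construction. Given a return block $G$, we choose a grazing path at a parameter $t_0$ in its domain by Lemma~\ref{lem:graze}, and concatenate, in this order,
\begin{equation}\label{eqn:word}
  G^K,\qquad T_N,\qquad B_N^{\,m},\qquad B^M.
\end{equation}
The constants are chosen in the order $J$, $m$, $N$, $M$, $K$. The number $M$ is so large that the result maps $S_0$ to a compact subset of $S_0$. When we look for a special parameter, we vary only the grazed root $\alpha_j$. By~\eqref{eqn:match} we can then use $\tau$ as the parameter, and any bounded range of $\tau$ lies in the domain of $G$ for large $N$.

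\subsection{Making one more eigenvalue small}
\begin{proposition}\label{prop:induction}
For $1\le k<\nu$ and every $R$ there is a return block of type $(k,R)$.
\end{proposition}
\begin{proof}
Let $\theta_*$ be $\theta_0$ or $1$, and let $\zeta_*=\theta_*^{-1/3}>0$. The function $\zeta+\zeta^{-2}$ has derivative $1-2\theta_*$ at $\zeta_*$, and $|1-2\theta_*|\ge1/3$. So it has a local inverse $\hat\zeta(\tau)$ on a small closed disk $W$ around $\zeta_*+\zeta_*^{-2}$, whose radius does not depend on the path.

For large $J$, the factor $\exp(2^{-J}(L_j-L_j^*))$ is close to $1$ on a neighborhood of $\overline{S_0}$. So for large $N$ and $\tau\in W$ we can solve $H_N=0$ for $\zeta$, and $\theta$ is then as close to $\hat\zeta(\tau)^{-3}$ as we wish. This turns $T_N$ into a block and~\eqref{eqn:word} into a return block. Differentiating $\zeta(1+\theta)=\tau$ gives $\partial\log\zeta/\partial L_j=-2^{-J}\theta/(1-2\theta)$. Hence Lemma~\ref{lem:linear}(b) applies to $T_N$ with
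\begin{equation}\label{eqn:kappa}
  \kappa_j=2^{-J}\,\frac{1-\theta}{1-2\theta},\qquad\kappa_{j'}=2^{-J'}.
\end{equation}
If $j=2$, then $|\kappa_2|<|\kappa_1|/2$ for large $J$. We now use downward induction on $k$.

\emph{Type $(\nu-1,R)$.} Take $G=B$, $K=1$, $m=0$, a graze at $\alpha_r$, and $\theta_*=\theta_0$. As $\theta$ stays away from $1$, the block~\eqref{eqn:word} is $(\nu-1)$-dominated. Evaluate the function $1-\theta/\theta_0+o(1)$ of Proposition~\ref{prop:graze} along the periodic orbit. The result is holomorphic in $\tau\in W$ and close to $1-\hat\zeta(\tau)^{-3}/\theta_0$. By Rouch\'e's theorem it has exactly one zero, which is therefore real if $d=3$. At this parameter $\lambda_\nu=0$. So the block has type $(\nu-1,R)$ over a small neighborhood of it.

\emph{From type $(k,R)$ to type $(k-1,R/4\nu)$, for $2\leq k<\nu$ and $R\geq4\nu$.} Let $G$ have type $(k,R)$. Take a graze at $\alpha_{k-1}$ and $\theta_*=1$. By~\eqref{eqn:kappa}, the block $T_N$ is $(k-1)$-dominated, and hence so is~\eqref{eqn:word}.

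Along the periodic orbit, let $Q$ be the $k$-th exterior power of the derivative of $T_N$ followed by $B_N^m$. Let $P$ be the corresponding matrix for $B^M$ followed by $G^K$. Then $\tr\Lambda^k\Df=\tr PQ$. The matrix $P$ preserves $\mathcal C_k$. So the entries of $P/P_{11}$ are bounded by $3$, whatever $K$ and $M$ are.

Apply Lemma~\ref{lem:linear}(b) to each of the $m+1$ factors of $Q$, and let $a$ be the product of the functions $a$ found there. Then $aQ$ is diagonal up to $o(1)$. Its first entry is $c\,(1-\theta)/(1-2\theta)$, where $c$ is a power of $2$ that does not depend on $N$. All other diagonal entries vanish, except if $k=r=2$. In that case $c=2^{-J-m}$, and there is one more entry $2^{-J'-2m}$, which is negligible against $c$ for large $m$. So in all cases the holomorphic function
\[
  \tau\mapsto\frac{a}{c\,P_{11}}\,\tr\Lambda^k\Df
\]
is as close as we wish to $(1-\hat\zeta^{-3})/(1-2\hat\zeta^{-3})$ on $W$, uniformly in $K$ and $M$. The latter function has a simple zero at the center of $W$. By Rouch\'e's theorem, for each $K$ there is exactly one $\tau_K\in W$ with $\tr\Lambda^k\Df=0$. It is real if $d=3$.

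Now fix $N$ and $M$, and let $K\to\infty$. The last three blocks in~\eqref{eqn:word} are evaluated on compact sets, so their derivatives stay bounded. By Lemma~\ref{lem:power}, at $\tau_K$ we have $|\lambda_1|=O(\Gamma^K)$ and $\tr\Lambda^l\Df=O(\Gamma^{K(\nu-R)})$ for all $l\geq k$. Lemma~\ref{lem:traces} gives $|\lambda_k|=O(\Gamma^{K(1-R/\nu)})$. For large $K$, the block therefore has type $(k-1,R/4\nu)$, with constant $\Gamma^{2K}$, over a neighborhood of this parameter.
\end{proof}

\subsection{The last eigenvalue}
We have used the values $\theta=\theta_0$ and $\theta=1$. The value $\theta=1/2$ corresponds to a tangency, and it removes the last expanding direction.

\begin{proposition}\label{prop:sink}
For every $n$ there is a parameter in $\Omega$ for which $\GSW_p$ has an attracting cycle in $\C^d$ of period at least $n$.
\end{proposition}
\begin{proof}
Let $G$ have type $(1,2)$, and form~\eqref{eqn:word} with a graze at $\alpha_1$ and $m=0$. This time we do not solve $H_N=0$ first. We regard $(\zeta,\tau)$ as parameters of $T_N$, in a fixed bidisk around $(\zeta_*,\zeta_*+\zeta_*^{-2})$ with $\zeta_*=2^{1/3}$. The concatenation and its fixed point are defined by the same contractions as for blocks. Let $H(\zeta,\tau)$ be the value of $H_N$ at this fixed point. The zeros of $H$ are periodic orbits.

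For large $J$ and $N$, the function $H$ is close to $\zeta+\zeta^{-2}-\tau$, uniformly in $K$. So over a small disk around $\zeta_*$ its zero set is a graph $\tau=\tau(\zeta)$, with $\tau(\zeta)$ close to $\zeta+\zeta^{-2}$. As $\zeta_*$ is a simple critical point of the latter function, $\tau(\zeta)$ has an isolated critical point $\zeta_c$ near $\zeta_*$.

For fixed $\tau$, we obtained $H=0$ from the equations of a periodic orbit by eliminating all unknowns except $\zeta$. Each elimination used a nondegenerate equation, solved by a contraction or by the implicit function theorem. So the periodic orbit is a degenerate solution exactly if $\partial H/\partial\zeta=0$. In other words, $\Df$ has the eigenvalue $1$ if and only if $\tau'(\zeta)=0$.

By Lemma~\ref{lem:power}, we have $\|\Lambda^2\Df\|<1$ along all these orbits if $K$ is large. At $\zeta_c$ the eigenvalue $1$ is therefore simple, and all other eigenvalues have modulus less than $1$. The simple eigenvalue continues to a holomorphic function of $\zeta$. It is not constant, because $\zeta_c$ is an isolated zero of $\tau'$. By the open mapping theorem it has modulus less than $1$ for some $\zeta$ arbitrarily close to $\zeta_c$.

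The corresponding cycle is attracting within $V_r$. Its normal multipliers have modulus less than $1$, so it is attracting in $\C^d$. It contains $N$ consecutive iterates of $F$ near $O$, along which $|e_1|$ is nonzero and strictly decreasing. So its period is at least $N$, and we may take $N\ge n$.
\end{proof}

\subsection{Proofs of the theorems}
An attracting cycle persists, with the same period, under small perturbations of $p$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Proposition~\ref{prop:sink} applies for $d=3$. It also applies for every $d\geq4$, as $\U_d$ is nonempty. The basin of an attracting cycle of period at least $2$ is an open set of starting vectors that do not converge. The degrees $d\le2$ are covered by Lemma~\ref{lem:quadratic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For $d\geq4$, we started from an arbitrary open set of parameters satisfying \eqref{eqn:lune} and~\eqref{eqn:sides}. By Proposition~\ref{prop:sink} and affine invariance, the polynomials with an attracting cycle of period at least $n$ are open and dense in $\U_d$. Their intersection over all $n$ is residual in $\U_d$ and consists of polynomials with infinitely many attracting cycles. For $d\geq7$, the open set $\U_d$ is dense by Lemma~\ref{lem:tree}.
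\end{proof}

\section{Outlook}
We do not know whether attracting cycles are dense in the degrees $3\le d\le 6$. By the proof of Lemma~\ref{lem:tree}, the remaining polynomials are those whose roots have a star as minimal spanning tree. For cubics, our cycles occur near isosceles triangles of roots.

The cycles constructed here have large periods and pass very close to points of indeterminacy. We have no lower bound for the size of their basins, so there is no conflict with the good record of the method in practice. It also remains open whether the open dense sets in Theorem~\ref{thm:generic} have full measure.

For the Ehrlich--Aberth method, the error of a coordinate near a root is squared in each step, instead of being multiplied by a factor as in~\eqref{eqn:error}. Our jumps cannot make up for this. Whether the attracting cycles of~\cite{GSS} have counterparts for a dense set of polynomials seems to require another idea.

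\end{document}
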